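# Values of regular singular $q$-difference systems: confluence at the roots of unity and a Siegel–Shidlovskii theorem

Claude

*Autonomous unpublished manuscript*

**Résumé.** Les valeurs en un point $\alpha$ des solutions d'un système aux $q$-différences sont des séries en $q$. Pour un système singulier régulier à exposants rationnels, et pour tout $\alpha$ algébrique hors d'un ensemble de hauteur bornée, nous montrons que toute relation algébrique entre ces séries provient d'une relation fonctionnelle.

**Abstract.** The values at a point $\alpha$ of the solutions of a $q$-difference system are series in $q$. For a regular singular system with rational exponents, and every algebraic $\alpha$ outside a set of bounded height, we show that each algebraic relation between these series, of any degree, comes from a functional relation. The proof lets $q$ tend to all the roots of unity. The residues of the canonical solution at these points generate the Lie algebra of the Galois group, and an interpolation argument makes this algebra act on the values.

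**Keywords:** $q$-difference equations, confluence, Galois group, algebraic independence, heights.
**AMS classification:** 39A13, 11J85, 33D15, 12H10.

## 0. Introduction

### 0.1 History

**Functions.** As functions of $z$, the solutions of a regular singular system
$$Y(qz)=A(z)Y(z)\tag{1}$$
are well understood. Birkhoff classified the generic systems. Sauloy [Sa1] treated all of them, built canonical solutions, and recovered monodromy from the connection matrix as $q\to1$. The algebraic relations between solutions are governed by a Galois group [vdPS], [Sa2]. Di Vizio [DV1] and Di Vizio–Hardouin [DH] described this group by reduction at the places where $q$ becomes a root of unity.

**Values.** Many classical formulas, such as the $q$-Gauss and $q$-Kummer sums, hold at a single point $z$, identically in $q$. Galois theory gives no direct control over these.

For $E$-functions, the passage from functions to values is the Siegel–Shidlovskii theorem, completed by Beukers [Be]. André [An2] asked for an arithmetic theory of $q$-difference equations along these lines. When $q$ is a number, the general results concern linear independence [AMV]. When $q$ is an indeterminate, Di Vizio [DV2] obtained irrationality and linear independence statements, and Pupyrev [Pu] used asymptotics at roots of unity to study $q$-zeta values. We know of no published theorem giving the algebraic independence of values for a general class of systems. We prove one here, with $q$ an indeterminate.

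### 0.2 Values and their relations

Put $K=\overline{\mathbf Q}(q)$. A series $u\in K[[z]]$ is *regular at* $\alpha\in K^*$ if, for some $D\in K[z]$ with $D(\alpha)\ne0$, the series $Du$ converges $q$-adically at $\alpha$. Its value is then $u(\alpha)=(Du)(\alpha)/D(\alpha)\in\overline{\mathbf Q}((q))$. Such series form a ring, on which evaluation is a homomorphism.

Let $A\in GL_n(K(z))$. We say that (1) is *regular singular at $0$ with rational exponents* if, after a gauge transformation in $GL_n(K(z))$, the matrix $A(0)$ exists and each of its eigenvalues has a positive power in $q^{\mathbf Z}$. Nothing is assumed at $\infty$ or at the other singularities. Let $h$ be the Weil height.

**Theorem A.** *Let $f\in K[[z]]^n$ be a solution of a system that is regular singular at $0$ with rational exponents. There is a constant $C$ such that, for every $\alpha\in\overline{\mathbf Q}^*$ with $h(\alpha)>C$, the vector $f$ is regular at $\alpha$ and:*

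1. $\operatorname{trdeg}_K K(f(\alpha))=\operatorname{trdeg}_{K(z)}K(z,f(z))$;
2. *for every $g\in K[X_1,\dots,X_n]$ with $g(f(\alpha))=0$, there is $P\in K[z,X_1,\dots,X_n]$ with $P(z,f(z))=0$ and $P(\alpha,X)=g(X)$.*

The constant does not depend on the degree of $g$. In particular, each number field contains only finitely many exceptional points. By linear disjointness, one may allow relations with coefficients in $\mathbf C(q)$.

We call (1) *unipotent* if $A_0=A(0)$ exists and is unipotent. The canonical solution of [Sa1, 1.3] is then the product of a logarithmic factor and of the unique $F\in GL_n(K[[z]])$ with
$$F(qz)A_0=A(z)F(z),\qquad F(0)=I.\tag{2}$$
The height $h$ extends to $K$ (see 2.1), and the point may now depend on $q$.

**Theorem B.** *For a unipotent system, the conclusions of Theorem A hold for the $n^2$ entries of $F$ at every $\alpha\in K^*$ of sufficiently large height. The common transcendence degree is the dimension of the Galois group $G$ of 1.2.*

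### 0.3 Confluence at the roots of unity

A relation $g(F(\alpha))=0$ is an identity of power series. It is therefore valid at all places at once, like the global relations of Bombieri [Bo] and André [An1]. As in [An2], we divide $g(F(z))$ by $1-z/\alpha$. The coefficients of the quotient have small height, and this property detects relations (Chapter 2).

The usual treatment of global relations, by Padé approximation, bounds $h(\alpha)$ in terms of the degree of $g$. We avoid this by constructing derivations, which act on relations of all degrees in the same way.

When $q$ tends to a root of unity of order $e$, the system reduces to a $q^e$-difference system in $z^e$, with $q^e\to1$. The first pole of $F$ at this root acts on polynomials in $F$ as a derivation. These poles cannot be absorbed by any Lie algebra which fails to contain that of $G$ (Chapter 3). This is a quantitative relative of the curvature theorems of [DV1], [DH], and rests like them on a Borel–Dwork argument. Sauloy [Sa1, 0.4.3] hoped to attach Galois automorphisms to actual points. Here the points lie in the $q$-plane.

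Chapter 4 interpolates between the roots of unity of order at most $m$, and shows that the resulting derivations preserve small height.

### 0.4 Perspectives

We prove nothing about the values at a given algebraic number $q$. The constant $C$ is not made effective, and we do not know whether the exceptional $\alpha\in\overline{\mathbf Q}^*$ are finite in number. Irregular singularities at $0$ and irrational exponents are not covered. As for $E$-functions, rational exponents serve to control the denominators of products of solutions independently of the number of factors.

### 0.5 General notations

We write $\sigma u(z)=u(qz)$, $\delta=z\,d/dz$ and $(q)_j=\prod_{i=1}^j(1-q^i)$. The coefficient of $z^j$ in a series $u$ is $u_j$. In contrast with [Sa1], $q$ is thought of as small.

Until 4.3, a unipotent system is fixed. The letter $C$ denotes constants that may change from line to line.

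Let $X$ be an $n\times n$ matrix of indeterminates. A matrix $\xi$ acts on polynomials in $X$ by the derivation
$$(\xi g)(X)=\frac d{dt}\,g\big(X(I+t\xi)\big)\Big|_{t=0}.$$
This is an action of the Lie algebra $\mathfrak{gl}_n$. For $g\in K[X]$, we write $g_j$ for the coefficient of $z^j$ in $g(F(z))$.

# Canonical solutions and their values

## 1. The canonical solution

### 1.1 Denominators

Put $c=2n-1$.

**Lemma.** *There are a nonzero polynomial $b(q)$ with algebraic integer coefficients and a constant $C$ with the following properties. The entries of $b^j(q)_j^c\,F_j$ are polynomials whose coefficients are integers of a fixed number field. In every complex embedding, their $\ell^1$-norms are at most $C^j$. The pole of $F_j$ at $q=\infty$ has order at most $Cj$.*

**Proof.** Write $A=\tilde A/a$, with $\tilde A$ and $a$ polynomial in $z$ and $a(0)=1$. By (2),
$$(q^j-\operatorname{Ad}A_0)F_j=\sum_{i\ge1}\big(\tilde A_iF_{j-i}A_0^{-1}-a_iq^{j-i}F_{j-i}\big).$$
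Since $(\operatorname{Ad}A_0-1)^c=0$, this becomes
$$(q^j-1)^cF_j=\sum_{i=1}^{i_0}\Lambda_i(q^j)F_{j-i},$$
where the $\Lambda_i(x)$ are fixed linear operators over $K[x]$, of degree at most $c$ in $x$. Take for $b$ a common denominator of the coefficients of $a$, $\tilde A$ and the $\Lambda_i$. The three assertions follow by induction. $\square$

Let $\mathcal E$ be the set of $u\in K[[z]]$ such that $b^j(q)_j^cu_j\in\overline{\mathbf Q}[q]$ and $u_j$ has a pole of order at most $Cj$ at $\infty$. The $q$-binomial coefficients are polynomials, so $\mathcal E$ is a ring. It is $z$-adically closed and stable under $\delta$. It therefore contains the entries of $F$, $F^{-1}$ and $\delta F$.

Call $\alpha\in K^*$ *ordinary* if no $q^j\alpha$ with $j\ge0$ is a pole of $A$ or $A^{-1}$. Then $F$ is regular at $\alpha$, and for large $N$
$$F(\alpha)=A(\alpha)^{-1}\cdots A(q^{N-1}\alpha)^{-1}\,F(q^N\alpha)\,A_0^N.\tag{3}$$
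This matrix is invertible.

### 1.2 The Galois group

**Proposition.** *The Zariski closure $\mathcal Y$ of $F$ in $GL_n$ over $\overline K(z)$ is a right torsor under a connected algebraic group $G\subset GL_n$. This group is defined over $K$ and normalized by $A_0$.*

**Proof.** Adjoin an indeterminate $\ell$ with $\sigma\ell=\ell+1$. The constants of $\overline K((z))(\ell)$ are $\overline K$, by the argument of [Sa1, 1.1.5]. The matrix $FA_0^\ell$ solves (1). Hence $\overline K(z)[F,F^{-1},\ell]$ is the Picard–Vessiot ring of $A\oplus\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and its spectrum is a torsor under the Galois group [vdPS, Ch. 1].

Let $G$ be the stabilizer of $\ell$. The fibre $\ell=0$ is $\mathcal Y$, and it is a $G$-torsor. The Galois automorphism $(F,\ell)\mapsto(F,\ell+1)$ shows that $A_0$ normalizes $G$. Since $\mathcal Y$ is defined over $K(z)$, the group $G$ is defined over $K$.

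Finally, $\mathcal Y/G^0$ is the spectrum of a finite $\sigma$-stable Galois extension of $\overline K(z)$ inside $\overline K((z))$. Its branch locus is finite, is stable under $z\mapsto qz$, and omits $0$. So the extension is trivial and $G$ is connected. $\square$

We denote by $\mathfrak g\subset\mathfrak{gl}_n(K)$ the Lie algebra of $G$.

### 1.3 Order at $z=0$ and at $q=0$

Both parts of the next lemma are classical in spirit. The first is a Shidlovskii lemma (compare [AMV]).

**Lemma.** *Let $f\in K[[z]]^r$ solve a unipotent system $\sigma f=Bf$.*

1. *There is $C_0\ge1$ such that every nonzero $\sum P_if_i$, with $P_i\in K[z]$ of degree $<N$, has order $<C_0N$ at $z=0$.*
2. *There are $\Pi\in1+zK[[z]]$ and $\gamma>0$ such that $\operatorname{ord}_{q=0}(\Pi f)_j\ge\gamma j^2-C(j+1)$ for all $j$.*

**Proof.** (1) For a row vector $P$, put $\tau P=\sigma(P)B$, so that $(\tau P)f=\sigma(Pf)$. Let $P,\dots,\tau^{s-1}P$ be a basis of the $K(z)$-span $V$ of all the $\tau^iP$. The module $V\cap K[z]_{(z)}^r$ is a $\tau$-stable direct summand. Let the rows of $M$ be a basis of it.

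The nonzero vector $Mf$ solves a unipotent system. If its order is $j$, then $q^j$ is an eigenvalue of a unipotent matrix, so $j=0$. Write $(\tau^iP)_{i<s}=M'M$. The vector $M'(Mf)$ has the same order as $Pf$, whence $\operatorname{ord}Pf\le\operatorname{ord}\det M'$. The latter is at most the order of a nonzero $s\times s$ minor of $(\tau^iP)_{i<s}$, which is at most $rN+C$.

(2) Write $B^{-1}=\tilde B/a$, with $a(0)=1$ and $\deg_z\tilde B\le d$, where $d\ge1$. Let $\Pi$ solve $\Pi=a\,\sigma\Pi$. Then $U=\Pi f$ satisfies $U=\tilde B\,\sigma U$. For large $j$ this gives
$$\operatorname{ord}_{q=0}U_j\ge j-C+\min_{1\le i\le d}\operatorname{ord}_{q=0}U_{j-i}.$$
The claim follows by induction, with $\gamma=1/(2d)$. $\square$

### 1.4 Lie algebras that contain $\mathfrak g$

We use a theorem of Ramis ([Ra]; see also [SS]): *for $|q|\neq1$, a formal Laurent series that satisfies both a linear differential equation and a linear $q$-difference equation over $\mathbf C(z)$ is rational.* It applies to $\overline K$ through an embedding in $\mathbf C$.

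Put $\Omega=\delta F\cdot F^{-1}$.

**Proposition.** *Let $\mathfrak h\subset\mathfrak{gl}_n(K)$ be a Lie subalgebra. If the affine subspace $\Omega+F\,\mathfrak h((z))\,F^{-1}$ of $\mathfrak{gl}_n(K((z)))$ is defined over $K(z)$, then $\mathfrak g\subset\mathfrak h$.*

**Proof.** We work over $\overline K$. Applying $\sigma$ shows that $A_0^{-1}\mathfrak hA_0$ also satisfies the hypothesis, which is preserved under intersections. So we may assume that $A_0$ normalizes $\mathfrak h$. Since $F\mathfrak hF^{-1}$ is defined over $K(z)$ and $\mathcal Y$ is $G$-stable, $G$ normalizes $\mathfrak h$. Thus $\mathfrak n=\mathfrak h\cap\mathfrak g$ is an ideal of $\mathfrak g$.

A torsor under a connected linear group over $\overline K(z)$ has a rational point. So $F=T\Phi$, with $T\in GL_n(\overline K(z))$ and $\Phi\in G(\overline K((z)))$, and $\Phi$ is Zariski dense in $G$ over $\overline K(z)$. The hypothesis gives
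$$\delta\Phi\cdot\Phi^{-1}\equiv B\pmod{\mathfrak n((z))}\qquad\text{for some }B\in\mathfrak g\otimes\overline K(z).$$
The matrix of $\operatorname{Ad}\Phi$ on $\mathfrak g/\mathfrak n$ then solves a linear differential system. Its entries also satisfy linear $q$-difference equations, so it is rational. By density, $G$ acts trivially on $\mathfrak g/\mathfrak n$, which is therefore abelian.

Suppose that $\mathfrak n\ne\mathfrak g$, and choose an $A_0$-invariant linear form $\chi\ne0$ on $\mathfrak g/\mathfrak n$. Write $\chi=\sum c_i\,d\chi_i+d\upsilon$, where the $\chi_i$ are a basis of the characters of $G$ and $\upsilon:G\to\mathbf G_a$ is a homomorphism. The unipotent element $A_0$ fixes the $\chi_i$, hence also $\upsilon$. Put $x_i=\chi_i(\Phi)$ and $u=\upsilon(\Phi)$. By (2), $\sigma x_i=a_ix_i$ and $\sigma u=u+a$, with $a_i$ and $a$ rational. Moreover $\sum c_i\,\delta x_i/x_i+\delta u=\chi(B)$. Applying $\sigma-1$ gives
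$$\sum c_i\,\delta a_i/a_i+\delta a=(\sigma-1)\chi(B).$$

Multiply by $dz/z$ and add the residues along an orbit $\mathcal O$ of $q^{\mathbf Z}$ in $\overline K^*$. We get $\sum c_i\nu_i(\mathcal O)=0$, where $\nu_i(\mathcal O)$ is the total order of $a_i$ on $\mathcal O$.

If $(c_i)\ne0$, these equations have a nonzero integer solution $(k_i)$. Then $\prod a_i^{k_i}=\lambda z^\mu\,\sigma(r)/r$ with $r$ rational. The Laurent series $y=r^{-1}\prod x_i^{k_i}$ satisfies $\sigma y=\lambda z^\mu y$, so it is a monomial. Hence $\prod x_i^{k_i}$ is rational, contradicting density.

If $(c_i)=0$, then $\upsilon\neq0$ and $\delta u$ is rational. By Ramis's theorem $u$ is rational, again contradicting density. $\square$

## 2. Heights

### 2.1 The height on $K$

Let $\varphi=(P_1/P_0,\dots,P_s/P_0)$, where $P_0,\dots,P_s$ are polynomials without common factor over a number field $\mathbf k$. Put $\deg\varphi=\max\deg P_i$.

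For a finite place $v$, let $M_v(P)$ be the largest Gauss norm of the $P_i$. For an infinite place, let $\log M_v(P)$ be the mean of $\log\max_i|P_i|_v$ on the unit circle. With $n_v=[\mathbf k_v:\mathbf Q_v]/[\mathbf k:\mathbf Q]$, put
$$h(\varphi)=\sum_vn_v\log M_v(P).$$
This is a height in the sense of Moriwaki [Mo]. It extends the Weil height, and $h(q\alpha)=h(1/\alpha)=h(\alpha)$ for $\alpha\in K^*$. By Jensen's formula,
$$h(\varphi)=\int\log^+\max_i|\varphi_i|_\omega\,d\mu(\omega),$$
where $\omega$ runs through three families:

- (a) the Gauss norm at each finite $v$, with mass $n_v$;
- (b) the evaluations $|\varphi(e^{i\theta})|_v$ for infinite $v$, with measure $n_v\,d\theta/2\pi$;
- (c) the absolute values $\exp(-\operatorname{ord}_w)$ for $w\in\overline{\mathbf Q}^*$, with mass $h(w)$.

Both $h$ and $\deg$ are subadditive under concatenation of tuples. For a fixed polynomial map $R$ with rational coefficients, $h(R(\varphi))\le C(h(\varphi)+1)$ and $\deg R(\varphi)\le C\deg\varphi$. For $g\in K[X]$, the symbols $h(g)$ and $\deg_qg$ refer to the tuple of coefficients of $g$.

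### 2.2 Evaluation and interpolation at roots of unity

**Lemma 1.** *Summing over the $e$-th roots of unity that are not poles of $\varphi$, one has*
$$\sum_\zeta h(\varphi(\zeta))\le e\,h(\varphi)+\deg\varphi.$$

**Proof.** At a finite place, $\max_i|P_i(\zeta)|_v\le M_v(P)$. At an infinite place, consider
$$U(x)=\sum_{q^e=x}\log\max_i|P_i(q)|_v.$$
This function is subharmonic, and equals $\deg\varphi\cdot\log|x|+O(1)$ at infinity. Up to a constant, it is the logarithmic potential of a positive measure of mass $\deg\varphi$. Its mean on the unit circle is $e\log M_v(P)$. Since $|1-y|\le2\max(1,|y|)$, we get $U(1)\le e\log M_v(P)+\deg\varphi$.

Now sum over $v$. The poles of $\varphi$ contribute projective heights, which are nonnegative. $\square$

**Lemma 2.** *Let $W$ be a finite set of roots of unity, and let $r(\zeta)\in\overline{\mathbf Q}^s$ be given for $\zeta\in W$. Let $D\ge1$ be an integer. Suppose that no nonzero $Q\in\overline{\mathbf Q}[q]^s$ of degree $<3D$ satisfies $r(\zeta)\cdot Q(\zeta)=0$ on $W$. Let $\varphi\in K^s$ have degree at most $D$ and no pole in $W$, and put $y(\zeta)=r(\zeta)\cdot\varphi(\zeta)$. Then*
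$$D\,h(\varphi)\le\sum_{\zeta\in W}\Big(h\big(r(\zeta),y(\zeta)\big)+\log\big(2D(s+1)\big)\Big).$$

**Proof.** Write $\varphi=P/P_0$ in lowest terms. Let $\mathcal K$ be the space of $(Q_0,Q)\in\overline{\mathbf Q}[q]^{1+s}$ of degree $<2D$ such that $r(\zeta)\cdot Q(\zeta)=y(\zeta)Q_0(\zeta)$ on $W$. For such a vector, the hypothesis forces $P_0Q-Q_0P=0$. So $\mathcal K$ has the basis $q^i(P_0,P)$, $0\le i<D'$, where $D'=2D-\deg\varphi\ge D$.

Consider the logarithmic height of the subspace $\mathcal K$, with Euclidean norms at infinity [Sc]. It equals the height of the orthogonal subspace. By Hadamard's inequality, it is at most the sum of the heights of the equations, hence at most the right side of the asserted inequality.

On the other hand, the exterior product of the basis has norm $M_v(P_0,P)^{D'}$ at each finite place, by Gauss's lemma. At an infinite place, the distance from a basis vector to the span of the earlier ones is $\|R\cdot(P_0,P)\|_{L^2}$ for some monic $R$. By Jensen's inequality this is at least $M_v(P_0,P)$. So the height of $\mathcal K$ is at least $D'h(\varphi)$. $\square$

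### 2.3 The Taylor coefficients

Put $R_\omega=1/|b|_\omega$ in cases (a) and (c), and $R_\omega=C/|b|_\omega$ in case (b). Here $C$ is the constant of 1.1, enlarged so that $R_\omega\ge1$. Put $\rho=\int\log R_\omega\,d\mu$, which is finite.

**Lemma.** *Let $g\in K[X]$ have degree $d$. Then $\limsup|g_j|_\omega^{1/j}\le R_\omega$ for almost all $\omega$. For $N\ge1$,*
$$\log^+\max_{j\le N}|g_j|_\omega\le\log^+|g|_\omega+N\log R_\omega+\epsilon_N(\omega),\qquad\int\epsilon_N\,d\mu=o(N),$$
*where $\epsilon_N\ge0$ depends on $g$ only through $d$. Also $\deg(g_0,\dots,g_N)\le\deg_qg+CN^2$, with $C$ independent of $g$.*

**Proof.** The bound on the degree holds because $\mathcal E$ is a ring. In cases (a) and (c), $|(q)_j|_\omega=1$ almost everywhere, since roots of unity have mass zero. So Lemma 1.1 gives the result with $\epsilon_N=0$.

In case (b), put $M_N=\max_{j\le N}|(q)_j|^{-1}$. We may take $\epsilon_N=cd\log M_N+O_d(\log (N+1))$. It remains to show that $\log M_N=o(N)$, both almost everywhere and in $L^1$. (The pointwise statement is due to Hardy and Littlewood.)

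The Fourier series of $\log|1-q^i|$ gives
$$\big\|\log|(q)_j|\big\|_{L^2}^2\le C\sum_{i,i'\le j}\frac{\gcd(i,i')^2}{ii'}\le Cj.$$
Moreover $|(q)_j|\ge2^{j-j'}|(q)_{j'}|$ for $j\le j'$. Taking for $j'$ the squares, the Borel–Cantelli lemma gives the pointwise statement. Taking for $j'$ the multiples of $\lceil N^{3/4}\rceil$ gives $\|\log M_N\|_{L^1}=O(N^{3/4})$. $\square$

For $\alpha\in K^*$, put
$$\psi_N(g)=\sum_{j\le N}g_j\,\alpha^{j-N}.$$
This is the coefficient of $z^N$ in $g(F(z))/(1-z/\alpha)$.

Let $j\le N$. Where $|\alpha|_\omega\ge1$, we bound $\psi_j$ by its definition. Where $|\alpha|_\omega<1$, we use $\psi_j=\alpha^{N-j}\psi_N-\sum_{j<i\le N}g_i\alpha^{i-j}$. The lemma then gives
$$\begin{aligned}h\big(\psi_0(g),\dots,\psi_N(g)\big)&\le h(\psi_N(g))+h(g)+\rho N+o_d(N),\\ \deg\big(\psi_0(g),\dots,\psi_N(g)\big)&\le\deg_qg+CN^2+N\deg\alpha.\end{aligned}\tag{4}$$
The constants $\rho$ and $C$ depend neither on $d$ nor on $\alpha$.

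### 2.4 How heights detect a relation

**Proposition.** *There is a constant $C_1$, depending only on the system, such that for ordinary $\alpha\in K^*$ and $g\in K[X]$:*

1. *if $g(F(\alpha))=0$, then $\limsup h(\psi_N(g))/N\le C_1$;*
2. *if $g(F(\alpha))\ne0$, then $\liminf h(\psi_N(g))/N\ge h(\alpha)-C_1$.*

**Proof.** Put $R'_\omega=3^cR_\omega$ in case (b) and $R'_\omega=R_\omega$ otherwise, and let $C_1=\int\log R'_\omega\,d\mu$. Call $\omega$ *small* if $|\alpha|_\omega R'_\omega<1$. For almost every small $\omega$, the series $S_\omega=\sum g_j\alpha^j$ converges in the completion at $\omega$.

*First step: for almost every small $\omega$, $S_\omega=0$ if and only if $g(F(\alpha))=0$.*

Fix a place $v$. Let $U$ be the open unit disc of $\mathbf C_v$, deprived of $0$, of the zeros of $b$, and of the poles of $\alpha$ and of the coefficients of $g$. By 1.1, on a compact (or affinoid) subset of $U$ the series $F(q^N\alpha)$ converges uniformly once $N$ is large. So (3) defines a meromorphic function $S$ on $U$, whose Laurent expansion at $0$ is $g(F(\alpha))$.

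The analytic space $U$ is connected (see [FvdP, Ch. 2] for finite $v$). Hence $S$ vanishes identically if $g(F(\alpha))=0$, and on no nonempty open set otherwise. By (2), $S=\sum g_j\alpha^j$ wherever $|\alpha|<|b|$ (finite $v$) or $|\alpha|<|b|/C$ (infinite $v$). We now treat the three families.

(a) For $r_0$ close to $1$, the series converges uniformly for the Gauss norms of radii $r\in[r_0,1]$. So $|S_\omega|=\lim_{r\to1}|S|_r$. This limit is zero exactly when all Laurent coefficients of $S$ on $r_0\le|q|<1$ vanish.

(b) Let $q_0=e^{i\theta}$. In the angle $|q-q_0|\le2(1-|q|)$ we have $|q^j-q_0^j|\le2(1-|q|^j)$, hence $|1-q_0^j|\le3|1-q^j|$. By dominated convergence, $S$ tends to $S_\omega$ in this angle, for almost every small $\omega$. A nonzero function meromorphic on an annulus $r_0<|q|<1$ can tend to $0$ in such angles only on a null set of boundary points. This follows from the theorems of Plessner and Lusin–Privalov [CL, Ch. 8].

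(c) If $h(w)>0$, choose $v$ with $|w|_v<1$. As $\omega$ is small, $\alpha/b$ vanishes at $w$. So $S_\omega$ is the Laurent expansion of $S$ at $w$.

*Second step.* Suppose that $g(F(\alpha))=0$. For almost every small $\omega$ we have $\psi_N=-\sum_{j>N}g_j\alpha^{j-N}$. For the other $\omega$ we use the definition of $\psi_N$ and the bound $|\alpha|_\omega^{-1}\le R'_\omega$. In both cases $\limsup|\psi_N|_\omega^{1/N}\le R'_\omega$ almost everywhere.

By Lemma 2.3, $N^{-1}\log^+|\psi_N|_\omega$ is at most the integrable function $\log^+|1/\alpha|_\omega+\log R_\omega$, plus a term tending to $0$ in $L^1$. The reverse Fatou lemma gives (1).

Suppose that $g(F(\alpha))\ne0$. Then $|\psi_N|_\omega^{1/N}\to|1/\alpha|_\omega$ for almost every small $\omega$. The other $\omega$ contribute at most $C_1$ to $h(1/\alpha)$. Fatou's lemma gives (2). $\square$

# Confluence at the roots of unity

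## 3. The poles of the canonical solution

### 3.1 Local factorization

Let $\zeta$ be a root of unity of order $e$ with $b(\zeta)\ne0$, and let $O\subset K$ be its local ring.

**Lemma.** *One has $F=F^+\Phi$, where $F^+\in GL_n(O[[z]])$ and $\Phi\in GL_n(K[[z^e]])$ have constant term $I$.*

**Proof.** We solve $AF^+=\sigma(F^+)B$ degree by degree, with $B\in GL_n(O[[z^e]])$ and $B_0=A_0$. In degree $j$, the matrix $A_0F_j^+-q^jF_j^+A_0-B_j$ is prescribed.

If $e\nmid j$, then $q^j-\operatorname{Ad}A_0$ is invertible over $O$, and we take $B_j=0$. If $e\mid j$, we take $F_j^+=0$. The matrix $\Phi=(F^+)^{-1}F$ satisfies $\sigma(\Phi)A_0=B\Phi$, so it is a series in $z^e$. $\square$

### 3.2 Residues modulo a Lie algebra

Fix an integer $L\ge2$ and a Lie subalgebra $\mathfrak h\subset\mathfrak{gl}_n(K)$. Choose a complement $\mathfrak m$ of $\mathfrak h$ spanned by elementary matrices $E_i$, $i\in\mathcal I$. Let $\eta=(\eta_1,\dots,\eta_a)$ be the basis of $\mathfrak h$ congruent modulo $\mathfrak m$ to the other elementary matrices. We call it an *echelon basis*.

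For each $e\ge1$ we define $x_l\in\mathfrak h$, $y_l\in\mathfrak m$ and $\Psi_l$, for $1\le l<L$, starting from $\Psi_0=I$:
$$x_l+y_l=(F\Psi_{l-1})_{le},\qquad\Psi_l=\Psi_{l-1}\exp(-x_lz^{le}).$$
Thus $y_l=(F\Psi_l)_{le}$. The entries of $x_l$ and $y_l$ are polynomials in the entries of $\eta,F_e,F_{2e},\dots,F_{le}$. These polynomials have rational coefficients and lie in a finite list depending only on $n$ and $L$. We call such polynomials *universal*.

Let $\zeta$ have order $e$ and be neither a zero of $b$ nor a pole of $\eta$. We call $\zeta$ *regular* if none of $y_1,\dots,y_{L-1}$ has a pole at $\zeta$, and *singular* otherwise.

**Lemma.** *If $y_1,\dots,y_{l-1}$ have no pole at $\zeta$, then*
$$F\Psi_l\equiv z^{le}Fy_l\pmod{M_n(O[[z]])+z^{(l+1)e}M_n(K[[z]])}.$$
*In particular, if $\zeta$ is regular, $F\Psi_{L-1}$ has coefficients in $O$ modulo $z^{Le}$.*

**Proof.** Write $F\Psi_l=F^+\Phi'$, where $\Phi'=\Phi\Psi_l$ is a series in $z^e$. By induction on $l$, $F\Psi_l$ has coefficients in $O$ modulo $z^{le}$, and so does $\Phi'$. Hence $F\Psi_l\equiv z^{le}F^+\Phi'_{le}$. The coefficient of $z^{le}$ gives $\Phi'_{le}\equiv y_l$ modulo $M_n(O)$. Finally $F^+\equiv F\pmod{z^e}$. $\square$

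Suppose that $\zeta$ is singular. Let $l$ be the first index for which $y_l$ has a pole, and let $p$ be the order of this pole. By 1.1, $p$ is bounded in terms of $n$ and $L$. The *residue* at $\zeta$ is the nonzero matrix
$$r(\zeta)=\big((q^e-1)^py_l\big)(\zeta)=\sum_{i\in\mathcal I}r_i(\zeta)E_i.$$
For $g\in K[X]$, $\alpha\in K^*$ and $k<e$, let $\Theta_{e,l}$ be the coefficient of $z^{le+k}$ in $g(F\Psi_l)/(1-z/\alpha)$.

**Proposition.**

1. *If the coefficients of $g$ lie in $O$ and $\alpha$ is a unit of $O$, then*
$$\big((q^e-1)^p\,\Theta_{e,l}\big)(\zeta)=\sum_{i\in\mathcal I}r_i(\zeta)\,\psi_k(E_ig)(\zeta).$$
2. *$\Theta_{e,l}$ is a linear combination of the $\psi_{je+k}(\eta_{i_1}\cdots\eta_{i_s}g)$ with $0\le j,s\le l$. The coefficients are universal polynomials in $\eta,F_e,\dots,F_{le}$. In particular they do not depend on $g$.*

**Proof.** By the lemma and Taylor's formula,
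$$g(F\Psi_l)\equiv z^{le}\,(y_lg)(F)\pmod{O[[z]]+z^{(l+1)e}K[[z]]},$$
because the terms of second order are divisible by $z^{2le}$. So $\Theta_{e,l}\equiv\psi_k(y_lg)$ modulo $O$, which gives (1).

For (2), right translation by $\exp(-x_jz^{je})$ acts on $K[X]$ as the exponential of the derivation $-z^{je}x_j$. Expand these exponentials in the basis $\eta$. $\square$

### 3.3 A density theorem

**Theorem.** *There are $L$, $\varepsilon>0$ and $m_0$, depending only on the system, with the following property. If $\mathfrak h$ does not contain $\mathfrak g$, if $m\ge m_0$, and if $\deg\eta\le\varepsilon m^2$, then at least $\varepsilon m^2$ roots of unity of order at most $m$ are singular.*

**Proof.** For $Y\in GL_n(K[[z]])$, put
$$w(Y)=\bigwedge_iY\eta_iY^{-1},\qquad u(Y)=\big(w(Y),\ \delta Y\cdot Y^{-1}\wedge w(Y)\big).$$
Then $u(F)$ is a vector of Plücker coordinates of the affine subspace in 1.4. By that proposition, two of its coordinates $u',u''$ are linearly independent over $K(z)$.

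We clear the denominator of $\eta$. Then $u'$ and $u''$ are linear combinations of a fixed finite family of monomials in the entries of $F$, $F^{-1}$ and $\delta F$. The coefficients are polynomials in $q$ of degree at most $n^2\varepsilon m^2$. The monomials lie in $\mathcal E$, and may be taken to form a solution of a fixed unipotent system. Let $C_0$, $\Pi$ and $\gamma$ be given by Lemma 1.3 for this system.

Put $N=\lfloor m/C_0\rfloor$. The series $z^iu'$ and $z^iu''$ with $i<N$ span a $K$-space of dimension $2N$. Its nonzero elements have orders $\nu_1<\dots<\nu_{2N}<m$. Let $\Delta\in K^*$ be the determinant of the coefficients of $z^{\nu_1},\dots,z^{\nu_{2N}}$ in these $2N$ series.

Passing to a basis with orders $\nu_1,\dots,\nu_{2N}$ makes the matrix triangular. This shows that $\Delta$ is unchanged when $u'$ and $u''$ are multiplied by the same element of $1+zK[[z]]$. We now count the zeros and poles of $\Delta$.

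*At $q=0$.* Multiply by $\Pi$. For $s>N$ and $i<N$ we have $\nu_s-i\ge s-N$. Hence
$$\operatorname{ord}_0\Delta\ge\gamma N^3/3-Cm^2.$$

*At $q=\infty$.* The pole has order at most $2n^2\varepsilon m^3+Cm^2$.

*At a regular root of order $e\ge m/L$.* Put $\Psi=\Psi_{L-1}$. It normalizes $\mathfrak h[[z]]$, and $\delta\Psi\cdot\Psi^{-1}\in\mathfrak h[[z]]$. Therefore
$$u(F\Psi)=\det(\operatorname{Ad}\Psi|_{\mathfrak h})\,u(F).$$
By Lemma 3.2, the left side has coefficients in $O$ modulo $z^m$. So $\Delta$ has no pole there.

*At any other point $w$.* The pole has order at most $2m\operatorname{ord}_w\big(b^m(q)_m^c\big)$. The factor $b^m$ contributes $O(m^2)$ in all. At a root of order $e$, $(q)_m$ vanishes to order $\lfloor m/e\rfloor$. So the roots of order $<m/L$ contribute at most $2cm^3/L$ together. Each remaining root of order at most $m$ contributes at most $2cLm$.

Suppose that fewer than $\varepsilon m^2$ roots of order at most $m$ are singular. At most $\varepsilon m^2+\deg b$ roots are poles of $\eta$ or zeros of $b$. Since $\Delta$ has as many zeros as poles,
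$$\frac{\gamma}{3C_0^3}\le\frac{2c}L+(2n^2+4cL)\,\varepsilon+O(1/m).$$
This is false if we take $L$ large, then $\varepsilon$ small, then $m_0$ large. $\square$

From now on $L$ and $\varepsilon$ are fixed as in this theorem.

## 4. The Galois group acts on the values

### 4.1 Tame derivations

The directions of the residues may vary with the scale $m$. To allow for this, fix a nonprincipal ultrafilter on the positive integers. In 4.1 and 4.2, limits, the symbols $O$ and $o$, and assertions depending on $m$ are understood along this ultrafilter.

In the ultrapower of $K$, the classes of sequences $(\varphi_m)$ with
$$\deg\varphi_m=o(m^2),\qquad h(\varphi_m)=O(m)$$
form a field $\mathbb K$ containing $K$. A polynomial $g\in\mathbb K[X]$ is represented by a sequence in $K[X]$ of fixed degree in $X$. We omit the index $m$. For $\alpha\in K^*$ and $0<t\le1$, put
$$H_t(g,\alpha)=\lim\frac{h(g)+h(\psi_{\lfloor tm\rfloor}(g))}{m}.$$
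This number is finite. By (4),
$$\lim\frac1m\,h\big(\psi_j(g):j\le tm\big)\le H_t(g,\alpha)+\rho.\tag{5}$$
In particular $H_{t'}\le2H_t+\rho$ for $t'\le t$.

**Definition.** A matrix $\xi\in\mathfrak{gl}_n(\mathbb K)$ is *tame* if, for every $t\in(0,1]$, there are $t'\in(0,1]$ and $C$ such that
$$H_{t'}(\xi g,\alpha)\le C\big(1+H_t(g,\alpha)\big)\qquad\text{for all }g\in\mathbb K[X]\text{ and }\alpha\in K^*.$$

This property of operators is preserved under sums, composition, and multiplication by elements of $\mathbb K$. So the tame matrices form a Lie subalgebra of $\mathfrak{gl}_n(\mathbb K)$.

### 4.2 Interpolation of the residues

**Theorem.** *Every element of $\mathfrak g$ is tame.*

**Proof.** Let $\mathfrak h$ be the algebra of tame matrices, with complement $\mathfrak m$ and echelon basis $\eta$. Suppose that $\mathfrak g\not\subset\mathfrak h$. We shall construct a nonzero tame element of $\mathfrak m$, which is absurd.

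The $m$-th term of $\eta$ spans a Lie subalgebra of $\mathfrak{gl}_n(K)$ not containing $\mathfrak g$. Let $W_t$ be the set of its singular roots of order at most $tm$. By Theorem 3.3, $|W_t|\ge\varepsilon t^2m^2/2$ for each $t$.

*First step: independent coordinates of the residues.* Call $\Sigma\subset\mathcal I$ *free* if, for every $t\in(0,1]$, there is $\kappa(t)>0$ such that no nonzero family $(Q_i)_{i\in\Sigma}$ of polynomials of degree $<\kappa(t)m^2$ satisfies
$$\sum_{i\in\Sigma}Q_i(\zeta)r_i(\zeta)=0\qquad(\zeta\in W_t).$$
The empty set is free. Let $\Sigma$ be a maximal free set.

For $j\notin\Sigma$, the set $\Sigma\cup\{j\}$ admits a relation of degree $o(m^2)$ on some $W_t$. This relation must involve $r_j$. So there are $t_0>0$ and rational functions $\lambda_{ji}$ of degree $o(m^2)$ such that
$$r_j(\zeta)=\sum_{i\in\Sigma}\lambda_{ji}(\zeta)\,r_i(\zeta)\qquad(j\notin\Sigma)\tag{6}$$
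for all but $o(m^2)$ points of $W_{t_0}$. The residues are nonzero, so $\Sigma$ is not empty. For $i\in\Sigma$, put
$$\xi_i=E_i+\sum_{j\notin\Sigma}\lambda_{ji}E_j.$$

We shall use the following remark twice. Suppose that $W\subset W_t$ omits at most $\kappa(t)m^2/2$ points. Then Lemma 2 of 2.2 applies to $W$ and $(r_i)_{i\in\Sigma}$, with $D=\lfloor\kappa(t)m^2/6\rfloor$. Indeed, a relation on $W$ gives one on $W_t$ after multiplication by $\prod(q-\zeta)$, taken over the omitted points.

*Second step: the $\xi_i$ lie in $\mathfrak{gl}_n(\mathbb K)$.* By 2.3 and 3.2, the matrices $(q^e-1)^py_l$ have height $O(m)$ and degree $O(m^2)$, uniformly for $e\le m$. Apply Lemma 1 of 2.2 for each $e$, and each of the boundedly many pairs $(l,p)$. This gives
$$\sum_{\zeta\in W_1}h(r(\zeta))=O(m^3).\tag{7}$$
Now apply Lemma 2 of 2.2 to $\varphi=(\lambda_{ji})_{i\in\Sigma}$. By (6) we have $y=r_j$, so $h(\lambda_{ji})=O(m)$.

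*Third step: the $\xi_i$ are tame.* Let $t$ be given. All the constants below are independent of $g$ and $\alpha$. Only the set of $m$ on which the estimates hold depends on them. Write $H=H_t(g,\alpha)$.

The $\eta_i$ are tame. By (5), there is $t_1>0$ such that the tuple of all the
$$\psi_j(\eta_{i_1}\cdots\eta_{i_s}g),\qquad j\le t_1m,\quad s<L,$$
has height at most $C(1+H)m$. By (4), its degree is at most $Cm^2$.

Put $t_2=\min(t_0,t_1/L)$, $\kappa=\kappa(t_2)$ and $D=\lfloor\kappa m^2/6\rfloor$. For $t'>0$, put $k=\lfloor t'm\rfloor$ and
$$\varphi=\big(\psi_k(\xi_ig)\big)_{i\in\Sigma}.$$
By (4), $\deg\varphi\le Ck^2+o(m^2)$. So we can fix $t'$, independently of $g$ and $\alpha$, such that $\deg\varphi\le D$ and $k^2\le\kappa m^2/4$.

Remove from $W_{t_2}$ the roots of order at most $k$, of which there are at most $k^2$. Remove also the points where (6) fails, the poles of the $\lambda_{ji}$ and of the coefficients of $g$, and the zeros and poles of $\alpha$. These number $o(m^2)$. Let $W$ be the remaining set. The vector $\varphi$ has no pole on $W$. By Proposition 3.2(1) and (6),
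$$y(\zeta):=\sum_{i\in\Sigma}r_i(\zeta)\varphi_i(\zeta)=\big((q^e-1)^p\,\Theta_{e,l}\big)(\zeta)\qquad(\zeta\in W).$$

Here $le+k<Le\le t_1m$. By Proposition 3.2(2), $\Theta_{e,l}$ therefore has height at most $C(1+H)m$ and degree at most $Cm^2$. As in the second step, Lemma 1 of 2.2 gives
$$\sum_{\zeta\in W}h(y(\zeta))\le C(1+H)m^3.$$
With (7), Lemma 2 of 2.2 now gives $h(\varphi)\le C(1+H)m$. Moreover $h(\xi_ig)\le h(g)+Cm$. Hence $H_{t'}(\xi_ig,\alpha)\le C(1+H)$.

Thus the $\xi_i$ are nonzero tame elements of $\mathfrak m$. $\square$

### 4.3 Proof of Theorems A and B

**Proposition.** *If $\alpha\in K^*$ has sufficiently large height, then $\alpha$ is ordinary, and for each $\xi\in\mathfrak g$ there is a $K$-derivation of $K(F(\alpha))$ sending $F(\alpha)$ to $F(\alpha)\xi$.*

**Proof.** Since $h(q\alpha)=h(\alpha)$, the points that are not ordinary have bounded height.

Let $\xi$ run through a basis of $\mathfrak g$, and let $t'$ and $C$ be given by Theorem 4.2 for $t=1$. Let $g\in K[X]$ vanish at $F(\alpha)$. By Proposition 2.4(1), $H_1(g,\alpha)\le C_1$, so
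$$H_{t'}(\xi g,\alpha)\le C(1+C_1).$$
If $\xi g$ does not vanish at $F(\alpha)$, Proposition 2.4(2) gives
$$H_{t'}(\xi g,\alpha)\ge t'\big(h(\alpha)-C_1\big).$$
Hence the ideal of $F(\alpha)$ is stable under $\xi$ as soon as $h(\alpha)>C_1+C(1+C_1)/t'$. $\square$

**Proof of Theorem B.** The matrix $F(\alpha)$ is invertible, so the proposition provides $\dim G$ linearly independent derivations. Thus $\operatorname{trdeg}_KK(F(\alpha))\ge\dim G$.

By 1.2, the generic fibre of $K[z][F]$ over $K[z]$ is geometrically integral of dimension $\dim G$. So, for all but finitely many $\alpha$, the ring $K[z][F]/(z-\alpha)$ is a domain of dimension $\dim G$. Evaluation maps it onto $K[F(\alpha)]$, whose dimension is at least as large. This map is therefore an isomorphism, which proves (1).

If $g(F(\alpha))=0$, it follows that $g(F)=(z-\alpha)g'(z,F)$ for some polynomial $g'$. Then $P=g-(z-\alpha)g'$ proves (2). $\square$

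**Proof of Theorem A.** Choose $N$ such that the $N$-th powers of the exponents lie in $q^{\mathbf Z}$, and put $z=\tilde z^N$. Iterating the system $N$ times shows that $f(\tilde z^N)$ solves a $q$-difference system in $\tilde z$ with exponents in $q^{\mathbf Z}$. The shearing transformations of [Sa1, 1.2.3] make this system unipotent. Let $F$ and $G$ be attached to it.

A Laurent series solution of $\sigma y=A_0y$ is constant, because $A_0$ is unipotent. Hence
$$f(\tilde z^N)=T(\tilde z)F(\tilde z)\,v,\qquad T\in GL_n(K(\tilde z)),\quad v\in K^n.$$
By 1.2, the transcendence degree of $f$ over $K(z)$ is $\dim Gv=\dim\mathfrak gv$. The algebra $K(z)[f]\otimes_{K(z)}K(\tilde z)$ embeds in $K(\tilde z)[F]$, so $K(z)[f]$ is geometrically integral.

Write $\alpha=\beta^N$, so that $h(\beta)=h(\alpha)/N$. If this height is large, $f$ is regular at $\alpha$ and $f(\alpha)=T(\beta)F(\beta)v$, with $T(\beta)$ invertible. The derivations of the proposition send $f(\alpha)$ to the vectors $T(\beta)F(\beta)\xi v$. So $\operatorname{trdeg}_KK(f(\alpha))\ge\dim\mathfrak gv$. We conclude as for Theorem B, with $K[z][f]$ in place of $K[z][F]$. $\square$

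The same reduction applies to systems with step $q^d$. It thus covers coefficients in $\overline{\mathbf Q}(q^{1/d})$.

### 4.4 Three examples

**Sporadic relations.** Write $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$. Let $a\in\overline{\mathbf Q}^*$ not be a root of unity. The series $(az;q)_\infty$ and $(z^2;q)_\infty$ solve a diagonal unipotent system. Their zeros lie on different $q$-orbits, so no nontrivial monomial in them is rational. Hence $G=\mathbf G_m^2$.

Nevertheless their values agree at the ordinary point $\alpha=a$. So, unlike for $E$-functions, it is not enough to exclude the singularities, and the height bound must depend on the system.

**Basic hypergeometric series.** Consider ${}_{r+1}\phi_r(a_0,\dots,a_r;b_1,\dots,b_r;q,z)$, where the $a_i\in K$ are arbitrary. Suppose that each $b_i$ is a root of unity times a rational power of $q$, and that the series is defined. Adjoin its shifts under $z\mapsto qz$, and finitely many products $(c_iz^{k_i};q^{d_i})_\infty$ with $c_i\in K$ and $k_i,d_i\ge1$.

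Theorem A applies to this family. A summation formula expressing the series through these products at an algebraic point of large height is therefore the specialization of an identity in $z$.

**Deformations of differential systems.** Let $B\in M_n(\overline{\mathbf Q}(z))$ with $B(0)=0$. Consider the linear deformation $A=I+(q-1)B$ of $\delta\tilde F=B\tilde F$, studied in [Sa1, 3.4]. The $F_j$ have no pole at $q=1$, where they specialize to the coefficients of the solution with $\tilde F(0)=I$.

Entries of $F$ whose specializations are algebraically independent are themselves algebraically independent. So $\dim G$ is at least the dimension of the differential Galois group. In particular, suppose that the monodromy of the differential system is Zariski dense in $GL_n$. Then, for every algebraic $\alpha$ outside a set of bounded height, the $n^2$ entries of
$$F(\alpha)=\prod_{j\ge0}\big(I+(q-1)B(q^j\alpha)\big)^{-1}$$
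(factors ordered from left to right) are algebraically independent over $\mathbf C(q)$.
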